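\documentclass[10pt]{article}
\usepackage[top=1.4in,bottom=1.4in,left=1.3in,right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
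\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\llp}{(\!(}
\newcommand{\rrp}{)\!)}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\begin{document}

\title{Projectivity of Moduli Spaces of Principal Bundles\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a semisimple group in characteristic $p$. We determine when the moduli spaces of semistable singular principal $G$-bundles, constructed by G\'omez, Langer, Schmitt and Sols, are projective for all smooth projective varieties of a given dimension. For surfaces this holds if and only if $p$ does not divide the order of $\pi_1(G)$. In dimension at least three it holds if and only if $p$ is not a torsion prime of $G$. The proof treats the possible limits of a family as lattices in a fixed space on which the tensors defining $G$ are integral.
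\end{abstract}

\tableofcontents

\section{Introduction}

Moduli spaces of principal bundles can be compactified by sheaves. Let $k$ be an algebraically closed field of characteristic $p\ge 0$. Let $X$ be a smooth connected projective variety of dimension $d\ge1$ over $k$, with a very ample line bundle $\OO(1)$. Fix a connected semisimple group $G$ and a closed embedding $\rho:G\to\GL(V)$, and set $r=\dim V$. A \emph{singular principal $G$-bundle} is a torsion-free sheaf of rank $r$ on $X$, together with a reduction of its structure group to $G$ on the open set where it is locally free. There is a notion of semistability for these objects, defined by Hilbert polynomials and recalled in \S3. In characteristic zero the semistable objects have projective moduli spaces. This is due to Ramanathan \cite{Ra} for curves, and to Schmitt \cite{Sch1}, \cite{Sch2} and, in a variant for the adjoint representation, G\'omez and Sols \cite{GS} in general.

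In \cite{GLSS}, G\'omez, Langer, Schmitt and Sols constructed, for every $p$, a quasi-projective coarse moduli space $M_P(\rho)$ of semistable singular principal $G$-bundles with Hilbert polynomial $P$. They raise the question under which assumptions on $p$ and $\rho$ it is projective \cite[\S1.2]{GLSS}. This is the problem of semistable reduction. They solve it when $\rho$ has low separable index, which is a lower bound on $p$ depending on $\rho$, and when $G$ is adjoint and $\rho$ is the adjoint representation and has low height. They also treat the standard representations of the classical groups (for orthogonal groups one needs $p\ne2$).

More is known for curves. See Balaji and Parameswaran \cite{BP}, Heinloth \cite{He1}, \cite{He2}, who runs Langton's algorithm in the affine Grassmannian, and Herrero and Zhang \cite[\S4.4]{HZ} for arbitrary characteristic. We claim nothing new for $d=1$. In higher dimension, G\'omez, Herrero and Zamora \cite{GHZ} proved properness in characteristic zero by the methods of \cite{AHH}, and constructed Harder--Narasimhan stratifications in all characteristics. To our knowledge, the question has remained open for $d\ge2$ in small characteristic, and no non-projective example was known.

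Which primes have to be excluded? Let $\pi_1(G)$ be the quotient of the cocharacter lattice of $G$ by the coroot lattice. The prime $p$ is a \emph{torsion prime} of $G$ if it divides $|\pi_1(G)|$, or if it is a torsion prime of the root system of a simple factor. The latter means that $p$ divides a coefficient of the coroot of the highest root in the basis of simple coroots \cite{St}. These primes are listed below, next to the bounds of \cite{GLSS} for the adjoint representation.
\[
\begin{tabular}{c|c|c}
type & torsion primes of the root system & bound in \cite{GLSS}\\ \hline
$A_n$ & none & $p>2n$\\
$C_n$ & none & $p>4n-2$\\
$B_n$, $n\ge3$ & $2$ & $p>4n-2$\\
$D_n$, $n\ge4$ & $2$ & $p>4n-6$\\
$G_2$ & $2$ & $p>10$\\
$F_4$, $E_6$ & $2,3$ & $p>22$\\
$E_7$ & $2,3$ & $p>34$\\
$E_8$ & $2,3,5$ & $p>58$
\end{tabular}
\]
We say that \emph{condition $(T_d)$} holds if $p=0$, or if one of the following is true:
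\begin{itemize}
\item $d=1$;
\item $d=2$ and $p$ does not divide $|\pi_1(G)|$;
\item $d\ge3$ and $p$ is not a torsion prime of $G$.
\end{itemize}
Set $R=k\lb\pi\rb$ and $K=k\llp\pi\rrp$. A finite extension of $K$ has the same form, and after such an extension we keep the same letters. We prove:

\begin{thm}\label{main}
\
\begin{itemize}
\item[(1)] Suppose that $(T_d)$ holds. Then for every $X$ of dimension $d$ and every $\rho$, each semistable singular principal $G$-bundle on $X_K$ extends, after a finite extension of $K$, to a family over $R$ with semistable special fiber. All the moduli spaces $M_P(\rho)$ are projective.
\item[(2)] Suppose that $(T_d)$ fails. Then there are an abelian variety $X$ of dimension $d$ and a principal $G$-bundle on $X_K$ with the following property. For every $\rho$ and every polarization, the bundle is semistable, and it extends to no family of singular principal $G$-bundles over $R$, even after a finite extension of $K$. For $P=r\cdot P(\OO_X)$ the space $M_P(\rho)$ is not proper.
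\end{itemize}
\end{thm}

For example, the moduli spaces for $E_8$ are projective on all surfaces in all characteristics, and on all varieties when $p\ge7$. They fail to be proper on some threefold when $p=2,3,5$.

The lattices in the proof resemble those in the description by Zhao \cite{Z} of the affine Grassmannian of a ramified triality group; see also \cite{GY}, \cite{PR}. There, a torsor on a disc is recorded by a lattice in a fixed algebra which, among other conditions, is self-dual and closed under multiplication, and such lattices are normalized by a vanishing theorem in tame Galois cohomology. We work with lattices at the generic point of the special fiber of $X_R$. In \S2 we define \emph{$G$-lattices} by the analogues of the two conditions, and in \S3 we see that they give the extensions of a bundle from $X_K$ to $X_R$.

Two things then have to be decided. The first is whether a $G$-lattice exists. The residue field is now the imperfect field $k(X)$, and we show in \S4 that the only obstruction is wild ramification. It vanishes under $(T_d)$, and otherwise it can be produced by scaling an $\alpha_p$-torsor. The second is whether some $G$-lattice gives a semistable limit. In \S5 we show that this is so, in every characteristic, as soon as one $G$-lattice exists. We find this lattice by minimizing the order of vanishing of a single invariant function. This avoids the rationality of instability flags, which is the usual source of lower bounds on $p$.

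Several ingredients come from elsewhere. The passage from lattices to sheaves is Langton's \cite{Lt}. Bruhat--Tits theory was used for semistable reduction in \cite{BS}, \cite{BP}, and the argument with a ramified base change in Proposition \ref{good} goes back to Serre and Larsen \cite{Lar}. The invariant functions and the estimates of \S3 and \S5 are modeled on those of \cite{Sch1}, \cite{GLSS}. The examples were suggested by the additive families of Brauer classes on supersingular surfaces \cite{Ar}, \cite{BL}, and the subgroups in Lemma \ref{roots} are those that carry the almost commuting pairs and commuting triples of \cite{BFM}.

\section{$G$-structures and lattices}

The group $G$ lies in $\SL(V)$, and we fix a volume form on $V$. For a vector bundle $W$ of any rank on a $k$-scheme, set
\[
S_j(W)=\Sym^j(W\otimes V^\vee)^G,\qquad S(W)=\bigoplus_{j\ge0}S_j(W).
\]
So $S(W)$ is the algebra of $G$-invariant functions on $\Hom(W,V)$. Each $S_j(W)$ is a vector bundle, functorial in $W$ and compatible with base change. Determinants give an inclusion $\bigwedge^rW\subset S_r(W)$. If $W$ has rank $r$, then $\Isom(W,V)/G$ is the open subscheme of $\Spec S(W)$ where the determinant does not vanish, and it is affine over the base. We fix $N\ge r$ such that the algebra $S(k^r)$ is generated in degrees $\le N$.

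\begin{defi}
A \emph{$G$-structure} on a vector bundle $W$ of rank $r$ is an algebra homomorphism $\tau:S(W)\to\OO$ with $\tau(\bigwedge^rW)=\OO$. Equivalently, it is a section of $\Isom(W,V)/G$, or a $G$-torsor $E$ with an isomorphism $E\times^GV\simeq W$. We write $G_\tau\subset\GL(W)$ for the stabilizer of $\tau$, which is a form of $G$.
\end{defi}

\begin{defi}\label{lattice}
Let $\OO\supset k$ be a discrete valuation ring, and let $\tau$ be a $G$-structure on a vector space $W$ over its fraction field. An $\OO$-lattice $\Lambda\subset W$ is a \emph{$G$-lattice} if
\begin{itemize}
\item[(1)] $\Lambda$ is unimodular: $\tau(\bigwedge^r\Lambda)=\OO$;
\item[(2)] the invariant tensors are integral on $\Lambda$: $\tau(S_j(\Lambda))\subset\OO$ for $j\le N$.
\end{itemize}
\end{defi}

The conditions say that $\tau$ restricts to a $G$-structure on $\Lambda$. Hence a $G$-lattice exists if and only if the torsor of $\tau$ extends to $\OO$.

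\begin{ex}\label{oct}
For the standard $G$-structure on $V\otimes k\llp t\rrp$, the $G$-lattices are the $k$-points of the affine Grassmannian of $G$. If $G$ is the automorphism group of the split octonion algebra $V$, then a $G$-structure on $W$ makes it an octonion algebra. The $G$-lattices are then the lattices that contain $1$, are closed under multiplication and are self-dual.
\end{ex}

For the rest of this section, $\tau$ is a $G$-structure on a vector space $W$ over an arbitrary field $\kappa\supset k$. A cocharacter $\lambda$ of $\GL(W)$, acting by $t^j$ on $W_j$, defines the filtration $W^i=\bigoplus_{j\ge i}W_j$. A \emph{$G$-filtration} is a filtration defined by a cocharacter of $G_\tau$ over $\kappa$.

Choose an ordered basis $h_1,\dots,h_r$ of $W$. A vector $b\in\QQ^r$ with $b_1\ge\dots\ge b_r$ defines the filtration in which $W^i$ is spanned by the $h_l$ with $b_l\ge i$. We call $b$ its \emph{weight vector}. Every filtration arises in this way from some basis. Let $S_j(W)_\chi$ be the weight spaces for the diagonal torus, and set
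\[
\omega(b)=\max\bigl\{\langle\chi,b\rangle/j \ :\ 1\le j\le N,\ \tau(S_j(W)_\chi)\ne0\bigr\}.
\]
The function $\omega$ is convex and positively homogeneous, and $\omega(b+(x,\dots,x))=\omega(b)+x$. Let
\[
\CC=\{b\in\QQ^r: b_1\ge\dots\ge b_r,\ \textstyle\sum_l b_l=0\}.
\]
We have $\omega\ge0$ on $\CC$, since $\tau$ does not vanish on $\bigwedge^rW$. By Chebyshev's inequality, $\langle b,b'\rangle\ge0$ for $b,b'\in\CC$.

For $b\in\CC$, the sum $S_j(W)^{>0}$ of the weight spaces with $\langle\chi,b\rangle>0$ depends only on the filtration. The equation $\omega(b)=0$ says that $\tau$ vanishes on $S_j(W)^{>0}$ for $j\le N$. So it is a closed condition on the flag. Over an algebraically closed field, the next lemma follows from a result of Kraft and Kuttler \cite[\S2.1]{GLSS}.

\begin{lm}\label{Gfil}
A filtration with integral weight vector $b\in\CC$ is a $G$-filtration if and only if $\omega(b)=0$.
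\end{lm}

\begin{proof}
Let $\lambda$ be the diagonal cocharacter with weights $b$. For $f\in S_j(W)_\chi$ we have $(\lambda(t)\tau)(f)=t^{-\langle\chi,b\rangle}\tau(f)$. For a $G$-filtration we may choose the basis so that $\lambda$ fixes $\tau$, and then $\omega(b)=0$.

Conversely, suppose $\omega(b)=0$. Then $\tau_t=\lambda(t)\tau$ has a limit $\tau_0$ at $t=0$. It agrees with $\tau$ on $\bigwedge^rW$, so it is a $G$-structure, and it is fixed by $\lambda$. The scheme
\[
Y=\{(t,g)\in\Aone\times\GL(W): g\tau_0=\tau_t\}
\]
is affine and smooth over $\Aone$. The group $\Gm$ acts on it by $x\cdot(t,g)=(xt,\lambda(x)g\lambda(x)^{-1})$ and fixes the point $(0,1)$. By smoothness and the linear reductivity of $\Gm$, this point lifts to compatible equivariant sections modulo all powers of $t$. The resulting map $\OO(Y)\to\kappa\lb t\rb$ respects weights, so it takes values in $\kappa[t]$. We obtain a section $g(t)=\lambda(t)u\lambda(t)^{-1}$, where $u=g(1)$. Since it is regular at $0$, the element $u$ preserves the filtration. Thus $u\lambda u^{-1}$ defines the same filtration as $\lambda$, and it fixes $u\tau_0=\tau$.
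\end{proof}

\begin{lm}\label{fan}
There is a finite set $\BB\subset\CC\cap\ZZ^r$, depending only on $r$ and $N$, such that every $b\in\CC$ can be written as $b=\sum_{\beta\in\BB}x_\beta\beta$ with rational $x_\beta\ge0$ and
\[
\omega(b)=\sum_\beta x_\beta\,\omega(\beta)
\]
for all $\tau$ and all bases. For $\beta\in\BB$, either $\omega(\beta)=0$ or $\omega(\beta)\ge1/N$.
\end{lm}

\begin{proof}
Only finitely many linear forms $\chi/j$ can occur in the definition of $\omega$. Subdivide the pointed cone $\CC$ by all hyperplanes on which two of them agree. On each closed cone of the subdivision these forms are totally ordered, so $\omega$ is linear there. Let $\BB$ consist of the primitive integral generators of the rays. The last assertion holds because $\langle\chi,\beta\rangle\in\ZZ$.
\end{proof}

Note that if $x_\beta>0$ and $b_l=b_{l+1}$, then $\beta_l=\beta_{l+1}$. So the flag of $\beta$ is part of the flag of $b$.

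\section{Singular principal bundles}

\begin{defi}
Let $S$ be a reduced noetherian $k$-scheme. A \emph{family of singular principal $G$-bundles} over $S$ is a pair $\xi=(A,\tau)$. Here $A$ is an $S$-flat coherent sheaf on $X\times S$ whose fibers are torsion-free of rank $r$, and $\tau$ is a $G$-structure on the open set $U$ where $A$ is locally free. When $S$ is the spectrum of a field, we call $\xi$ a singular principal $G$-bundle.
\end{defi}

The complement of $U$ has codimension at least two in each fiber, and the fibers of $A$ have trivial determinant. If $S$ is regular, a $G$-structure that is defined at all points of codimension $\le1$ extends to $U$, because $\Isom(A,V)/G$ is affine over $U$. For such $S$ our definition is that of \cite{GLSS}, with $\rho$ replaced by its dual. By the \emph{generic fiber} of a singular principal bundle we mean the stalk $W$ of $A$ at the generic point, with its $G$-structure.

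\begin{lm}\label{langton}
Let $\xi$ be a singular principal $G$-bundle on $X_K$, and let $\OO$ be the local ring of $X_R$ at the generic point of the special fiber. Then $\xi$ extends to a family over $R$ if and only if its generic fiber $W$ contains a $G$-lattice over $\OO$.
\end{lm}

\begin{proof}
The stalk of an extension is a $G$-lattice. Conversely, by \cite[Proposition 6]{Lt}, every lattice $\Lambda\subset W$ is the stalk of a flat coherent extension of the sheaf with torsion-free special fiber. If $\Lambda$ is a $G$-lattice, then $\tau$ is defined at all points of codimension $\le1$ of $X_R$.
\end{proof}

Now let $\xi=(A,\tau)$ be defined over an algebraically closed field. Choose a basis of $W$, and let $A_l\subset A$ be the saturated subsheaf whose generic fiber is spanned by $h_1,\dots,h_l$. For $b\in\CC$ set
\begin{equation}\label{wt}
\wt(b)=\sum_{l<r}(b_l-b_{l+1})\Bigl(P(A_l)-\frac lrP(A)\Bigr),\qquad
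\deg b=\sum_{l<r}(b_l-b_{l+1})\deg A_l .
\end{equation}
Both are linear in $b$ and depend only on the filtration $F$ defined by $b$. So we also write $\wt(F)$ and $\deg F$, and we put $\|F\|=\|b\|$. The polynomial $\wt(F)$ has degree at most $d-1$, and its coefficient in that degree is $\deg F/(d-1)!$. If $b$ is integral, $A^i=A\cap W^i$ and $\gr^iA=A^i/A^{i+1}$, then
\[
\wt(F)=\sum_i i\,P(\gr^iA),\qquad \deg F=\sum_i i\deg(\gr^iA).
\]
We order polynomials by their values at large integers.

\begin{defi}
The bundle $\xi$ is \emph{semistable} if $\wt(F)\le0$ for every $G$-filtration $F$. We denote by $\nu(\xi)$ the least $\nu\ge0$ such that $\deg F\le\nu\|F\|$ for every $G$-filtration $F$. A bundle on $X_K$ is semistable if it is so over the algebraic closure $\bar K$.
\end{defi}

This is the notion of \cite[\S1.1]{GLSS}. Indeed, a $G$-filtration is the same as a cocharacter of $G$ up to conjugacy together with a reduction to its parabolic subgroup at the generic point, and such a reduction extends in codimension one. The polynomial denoted by $M$ there is $-\wt(F)$.

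In the rest of this section the bundles are defined over $k$. A $G$-filtration $F$, given by $\lambda:\Gm\to G_\tau$, defines the Rees sheaf $\bigoplus_it^{-i}A^i$ on $X\times\Aone$. Its stalk at the generic point of $X\times\{0\}$ is the image of a constant lattice under $\lambda(t)^{-1}$, so it is a $G$-lattice. We obtain a family over $\Aone$. Its fiber at $0$ is a singular principal bundle $\gr_F\xi$ with underlying sheaf $\bigoplus_i\gr^iA$, and $\lambda$ identifies the generic fiber of $\gr_F\xi$ with $(W,\tau)$.

\begin{lm}\label{attain}
For every $C$ there is a finite set $\BB_C$ with $\BB\subset\BB_C\subset\CC\cap\ZZ^r$ and the following property. If $\mu_{\max}(A)\le C$, then $\nu(\xi)$ is finite, and if $\nu(\xi)>0$ there is a nontrivial $G$-filtration $F$ with weight vector in $\BB_C$ and $\deg F=\nu(\xi)\|F\|$.
\end{lm}

\begin{proof}
Take a $G$-filtration of positive degree, and write its weight vector as $\sum x_\beta\beta$ by Lemma \ref{fan}. All $\beta$ that occur have $\omega(\beta)=0$. Delete the terms with $\deg\beta\le0$. This does not decrease the degree, and it does not increase the norm, since inner products in $\CC$ are nonnegative. There remains a subset $I\subset\BB$, with positive integers $d_\beta=\deg\beta$ that are bounded in terms of $C$. There are finitely many possibilities for $(I,(d_\beta))$. For each of them, the rational quadratic form $\|\sum_Ix_\beta\beta\|^2$ attains its minimum on the simplex $x_\beta\ge0$, $\sum x_\beta d_\beta=1$ at a rational point. Put an integral multiple of the corresponding vector in $\BB_C$. This vector has $\omega=0$ by convexity, so it defines a $G$-filtration by Lemma \ref{Gfil}. Its ratio of degree to norm is at least that of the filtration we started with.
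\end{proof}

Let $\FF(P,c)$ be the set of singular principal $G$-bundles $\xi$ on $X$ with Hilbert polynomial $P$ and $\nu(\xi)\le c$. We use two theorems of Langer \cite{La}. First, torsion-free sheaves with fixed Hilbert polynomial and with $\mu_{\max}$ bounded above form a bounded family \cite[\S4]{La}. Second, there is a constant $C_0$ such that
\begin{equation}\label{tensor}
\mu_{\max}(B_1\otimes\dots\otimes B_j)\le\mu(B_1)+\dots+\mu(B_j)+C_0
\end{equation}
for $j\le N$ and slope semistable torsion-free sheaves $B_i$ of rank $\le r$ \cite[Corollary 2.5, Theorems 2.7 and 6.1]{La}. In characteristic zero one can take $C_0=0$. Here and in the next proof we ignore closed subsets of codimension two.

\begin{lm}\label{bounded}
The sheaves underlying the members of $\FF(P,c)$ form a bounded family.
\end{lm}

\begin{proof}
Let $B_1,B_2,\dots$ be the factors of the slope Harder--Narasimhan filtration of $A$. Let $b\in\CC$ list their slopes, each repeated according to the rank, and choose a basis of $W$ adapted to the filtration. It suffices to bound $\|b\|$.

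The bundle $S_j(A)$, $j\le N$, has an induced filtration whose graded pieces are sums of the multihomogeneous parts $\Sigma$ of $S_j(\bigoplus B_i)$. The part of multidegree $(j_i)$ has weight $x=\sum j_i\mu(B_i)$. It is a quotient of a subbundle $\Sigma'$ of a sum of copies of $\bigotimes B_i^{\otimes j_i}$, and $\Sigma'$ is associated with a subrepresentation of $\prod\GL_{\operatorname{rk}B_i}$. So $\Sigma'$ has bounded rank and slope $x$, and $\mu_{\max}(\Sigma')\le x+C_0$ by \eqref{tensor}. It follows that $\mu_{\min}(\Sigma)\ge x-C_1$ for a constant $C_1\ge0$. As $\tau$ takes values in $\OO_X$, it vanishes on the part of $S_j(A)$ of weight $>C_1$. Hence $\omega(b)\le C_1$.

Write $b=\sum x_\beta\beta$ as in Lemma \ref{fan}. Let $b'$ be the sum of the terms with $\omega(\beta)=0$, and $b''=b-b'$. The coefficients in $b''$ add up to at most $NC_1$, so $\|b''\|$ is bounded by a constant $C_2$. A multiple of $b'$ defines a $G$-filtration, whose flag is part of the Harder--Narasimhan flag. Therefore
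\[
c\|b'\|\ge\deg b'=\langle b',b\rangle\ge\|b'\|^2,
\]
and $\|b\|\le c+C_2$.
\end{proof}

\begin{lm}\label{graded}
If $F$ is a $G$-filtration with $\deg F=\nu(\xi)\|F\|$, then $\nu(\gr_F\xi)\le\nu(\xi)$.
\end{lm}

\begin{proof}
Let $\lambda$ be a cocharacter of $G_\tau$ that defines $F$, and use it to identify the generic fibers of $\xi$ and $\gr_F\xi$. Let $F'$ be a $G$-filtration of $\gr_F\xi$, and let $F''=\lim_{t\to0}\lambda(t)F'$ in the flag variety of $W$. Then $F''$ is stable under $\lambda$. It has the same weight vector as $F'$, and it is a $G$-filtration because $\omega=0$ is a closed condition. Each subsheaf in $F''$ is the saturation of the associated graded of the corresponding subsheaf in $F'$. So $\deg F''\ge\deg F'$.

The stabilizer of $F''$ in $G_\tau$ is a parabolic subgroup containing the image of $\lambda$. Choose a maximal torus of it, over $k(X)$, that contains this image. Exactly one cocharacter $\lambda''$ of this torus defines $F''$, and by uniqueness $\lambda''$ is defined over $k(X)$. For $n\gg0$, the $G$-filtration of $\xi$ given by $n\lambda+\lambda''$ refines $F$, and its graded pieces are those of $F''$ on the sheaves $\gr^iA$. Thus
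\[
n\deg F+\deg F''\le\nu(\xi)\bigl(n\|F\|+\|F''\|\bigr).
\]
By the assumption on $F$, we get $\deg F'\le\deg F''\le\nu(\xi)\|F'\|$.
\end{proof}

\begin{lm}\label{destab}
Fix $P$ and $c$. For all large $m$, the members of $\FF(P,c)$ are $m$-regular, and each member $\xi$ that is not semistable has a $G$-filtration $F$ with
\[
\gr_F\xi\in\FF(P,c),\qquad \wt(F)(m)>0 .
\]
\end{lm}

\begin{proof}
By Lemma \ref{bounded}, all members are $m_0$-regular and have $\mu_{\max}\le C$, for some $m_0$ and $C$. If $\nu(\xi)>0$, take $F$ as in Lemma \ref{attain}. If $\nu(\xi)=0$, take a $G$-filtration with $\wt>0$. By Lemma \ref{fan} and linearity we can replace it by one with weight vector in $\BB$, and its degree is necessarily $0$. In both cases $\wt(F)>0$, the weight vector lies in $\BB_C$, and $\gr_F\xi\in\FF(P,c)$ by Lemma \ref{graded}.

The sheaves $\gr^iA$ are direct summands of an $m_0$-regular sheaf with Hilbert polynomial $P$. So their Hilbert polynomials take integer values between $0$ and $P(m)$ at $m=m_0,\dots,m_0+d$, and lie in a finite set. Hence only finitely many polynomials $\wt(F)$ occur, and they are all positive at large $m$.
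\end{proof}

We now put the members of $\FF(P,c)$ into a parameter scheme, assuming that there is at least one. Fix $m$ as in Lemma \ref{destab}, and set $H=k^{P(m)}$. Let $Q$ be the open subscheme of the Quot scheme parametrizing the torsion-free $m$-regular quotients $q:H\otimes\OO(-m)\to A$ with Hilbert polynomial $P$ for which $H\to H^0(A(m))$ is bijective. Consider the representation
\[
\WW=\bigoplus_{j=1}^N\Hom\bigl(S_j(H),H^0(X,\OO(jm))\bigr)
\]
of $\GL(H)$. A $G$-structure $\tau$ on $A$ gives maps $S_j(H)\otimes\OO(-jm)\to S_j(A)\to\OO$ on $U$. They extend to $X$ and define a point $w\in\WW$, which together with $q$ determines $\tau$. Let $Z\subset Q\times\WW$ be the set of pairs $(q,w)$ obtained in this way.

\begin{lm}\label{param}
The set $Z$ is locally closed. With its reduced structure it carries a family of singular principal $G$-bundles. The points whose bundle lies in $\FF(P,c)$ are the $k$-points of a $\GL(H)$-stable open subscheme $Z_c\subset Z$.
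\end{lm}

\begin{proof}
Let $\mathcal U\subset X\times Q\times\WW$ be the open set where the universal quotient $A$ is locally free. Over $\mathcal U$, the scheme $\Spec S(A)$ is closed in the vector bundle $\bigoplus_j\Hom(S_j(H),\OO(jm))$, and $w$ is a section of this bundle. The projection $\mathcal U\to Q\times\WW$ is open. So the locus over which the section lies in $\Spec S(A)$ along the whole fiber is closed. Within this locus, $Z$ is the open set where $w$ is nonzero on $\bigwedge^rH$. Indeed, a nonzero map $\det A\to\OO_X$ is an isomorphism, as $\deg A=0$. Since $\mathcal U$ is reduced over $Z$, the section defines a $G$-structure there.

It remains to see that $\nu>c$ is a closed condition. On $Q$ we have $\mu_{\max}\le C$ for some $C$. If $\nu(\xi)>c$, then $\xi$ has a $G$-filtration with weight vector $b\in\BB_C$ and degree $>c\|b\|$. The degrees of the subsheaves in this filtration are bounded above, hence also below by \eqref{wt}. By Grothendieck's lemma \cite[Lemma 1.7.9]{HL}, their Hilbert polynomials lie in a finite set.

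For each $b$ and each choice of polynomials that occurs, consider the relative Quot scheme of flags of subsheaves with these polynomials. It is projective over $Z$. The locus where the flag satisfies $\omega(b)=0$ at the generic point of $X$ is closed. This follows as in the first paragraph, using the open set on which $A$ and all quotients of the flag are locally free. Saturating a flag in this locus gives a $G$-filtration of degree $>c\|b\|$. So the set where $\nu>c$ is the union of the images of these finitely many closed loci.
\end{proof}

Conversely, consider a family over $S=\Spec R$ or $S=\Aone$ whose fibers are $m$-regular with Hilbert polynomial $P$. A basis of the direct image of $A(m)$ on $S$ defines, by the same construction, a morphism $S\to Z$ that induces the family.

\section{Good reduction of torsors}

Let $\OO$ be the local ring of $X_R$ at the generic point of the special fiber. Its fraction field is $K(X)$, its residue field is $\kappa=k(X)$, and its completion is $\kappa\lb\pi\rb$. Let $\OO^{sh}$ be its strict henselization, and set
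\[
\Omega=\OO^{sh}\otimes_R\bar K .
\]
This is the union of the fraction fields of the rings $\OO^{sh}$ attached to the finite extensions of $K$. So $\Omega$ is a henselian valued field, algebraic over $\bar K(X)$, with value group $\QQ$ and with residue field the separable closure $\kappa_s$. By Ostrowski's lemma, every finite extension of $\Omega$ has degree a power of $p$. For $p=0$ the field $\Omega$ is algebraically closed.

\begin{prop}\label{good}
Let $(W,\tau)$ be a $G$-structure over $K(X)$, with torsor $E$. Then $W$ contains a $G$-lattice after a finite extension of $K$ if and only if $E$ is trivial over $\Omega$.
\end{prop}

\begin{proof}
A $G$-torsor over $\OO$ is trivial over $\OO^{sh}$, since $G$ is smooth. Conversely, suppose $E_\Omega$ is trivial. After extending $K$, we find a finite Galois extension $\kappa_1/\kappa$, with group $\Delta$, such that $E$ is trivial over $\kappa_1\llp\pi\rrp$. Let $(g_\delta)$ be a cocycle of $\Delta$ in $G(\kappa_1\llp\pi\rrp)$ that represents $E$ over $\kappa\llp\pi\rrp$.

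Let $\Delta$ act on the Bruhat--Tits building of $G$ over $\kappa_1\llp\pi\rrp$ by $x\mapsto g_\delta\,\delta(x)$. This action has a fixed point \cite[\S3.2]{BT}, and so it fixes the barycenter $x$ of a facet. The point $x$ is conjugate to a point of $X_*(T)\otimes\QQ$ in the apartment of a maximal torus $T\subset G$. Let $o$ be the origin of this apartment. If $e$ is sufficiently divisible, then in the building over $\kappa_1\llp\pi^{1/e}\rrp$ we have $x=g\,o$ for some $g\in G(\kappa_1\llp\pi^{1/e}\rrp)$. The cocycle $g^{-1}g_\delta\,\delta(g)$ fixes $o$, so it has values in $G(\kappa_1\lb\pi^{1/e}\rb)$.

Thus, after replacing $K$ by $k\llp\pi^{1/e}\rrp$, the completion of $W$ contains a $G$-lattice. Its intersection with $W$ satisfies Definition \ref{lattice}.
\end{proof}

\begin{prop}\label{tame}
If $(T_d)$ holds, then every $G$-torsor over $\Omega$ is trivial.
\end{prop}

\begin{proof}
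We may assume $p>0$. If $d=1$, then $\Omega$ has dimension $\le1$ by Tsen's theorem, and $H^1(\Omega,G)=1$ by the theorem of Steinberg and Borel--Springer \cite[III.2.3]{Se}.

Let $d=2$. The kernel of the simply connected cover $G^{sc}\to G$ has order prime to $p$, and the Galois group of $\Omega$ is a pro-$p$ group. So every $G$-torsor lifts to a $G^{sc}$-torsor. The latter is defined over a finite extension of $\bar K(X)$, which is the function field of a surface over $\bar K$. By the theorem of de Jong, He and Starr \cite[\S1]{dJHS}, torsors under a split simply connected group over such a field are trivial, in every characteristic.

Let $d\ge3$. By a theorem of Grothendieck, every $G$-torsor over a field is split by finite extensions whose degrees have greatest common divisor dividing the torsion index of $G$ \cite[Theorem 1.1]{To}. The prime factors of the torsion index are the torsion primes \cite{De}. So a $G$-torsor over $\Omega$ is split by an extension of degree prime to $p$, and this extension is $\Omega$ itself.
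\end{proof}

We now construct torsors with no $G$-lattice. Assume $p>0$. The algebra
\[
D_0=k\langle u,v\rangle/(u^p,\ v^p,\ uv-vu-1)
\]
is isomorphic to $M_p(k)$. The group scheme $\alpha_p\times\alpha_p$ acts on it by translating $u$ and $v$. This defines a homomorphism $\psi:\alpha_p\times\alpha_p\to\PGL_p$, whose differential sends the standard basis to the classes of $-v$ and $u$. Over a field $L$ we have $H^1(L,\alpha_p)=L/L^p$. The twist of $D_0$ by the torsor with class $(x,y)$ is the central simple algebra with relations $u^p=x$, $v^p=y$, $uv-vu=1$.

\begin{lm}\label{division}
Let $f_1,f_2\in\kappa$ be $p$-independent, and let $D$ be the algebra over $\Omega$ with relations
\[
u^p=\pi^{-p}f_1,\qquad v^p=f_2,\qquad uv-vu=1.
\]
Then $D$ is a division algebra. If $f_1,f_2,f_3\in\kappa$ are $p$-independent, then $f_3\notin\Nrd(D^\times)$.
\end{lm}

\begin{proof}
The elements $(\pi u)^iv^j$, $0\le i,j<p$, span a lattice $\mathcal D$ over the valuation ring of $\Omega$, which is closed under multiplication. Since $[\pi u,v]=\pi$, its reduction is the commutative algebra $\kappa_s(f_1^{1/p},f_2^{1/p})$. This is a field of degree $p^2$ over $\kappa_s$, because $p$-independence is preserved by separable extensions. Every nonzero element of $D$ is a scalar multiple of an element of $\mathcal D$ with nonzero reduction, that is, of a unit of $\mathcal D$. So $D$ is a division algebra and $D^\times=\Omega^\times\mathcal D^\times$.

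For $x\in\mathcal D^\times$, the element $\Nrd(x)^p=N_{D/\Omega}(x)$ reduces to $\bar x^{p^2}$. So $\Nrd(x)$ is a unit with reduction $\bar x^p$. It follows that every unit in $\Nrd(D^\times)$ reduces into $\kappa_s^p(f_1,f_2)$, and this field does not contain $f_3$.
\end{proof}

\begin{rk}
Let $p=2$. By the lemma, the Cayley--Dickson double of $D$ with parameter $f_3$ has anisotropic norm over $\Omega$. By Proposition \ref{good} and Example \ref{oct}, the corresponding octonion algebra over $K(X)$ has no self-dual order, and acquires none after a finite extension of $K$. The rest of this section carries the example over to all torsion primes.
\end{rk}

\begin{lm}\label{roots}
Let $p$ be a torsion prime of $G$, and let $C$ be the kernel of $G^{sc}\to G$. There are a homomorphism $\iota:\SL_p^\ell\to G^{sc}$ and a central subgroup
\[
\mu=\{(\zeta^{\epsilon_1},\dots,\zeta^{\epsilon_\ell}):\zeta\in\mu_p\}\subset\SL_p^\ell,\qquad \epsilon_j\in(\ZZ/p)^\times,\quad \epsilon_1=1,
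\]
with the following properties.
\begin{itemize}
\item[(a)] If $p$ divides $|\pi_1(G)|$, then $\iota$ embeds $\mu$ in $C$.
\item[(b)] Otherwise, $\iota$ is trivial on $\mu$, its image lies in one simple factor $G_1$ of $G^{sc}$, and it maps the root groups of the first factor $\SL_p$ isomorphically to long root groups of $G_1$.
\end{itemize}
\end{lm}

\begin{proof}
In case (a), choose a subgroup $\mu_p\subset C$. Its embedding in a maximal torus of $G^{sc}$ is given by a nonzero combination $\sum c_i\alpha_i^\vee$ of simple coroots with $c_i\in\ZZ/p$. In case (b), choose a simple factor $G_1$ whose root system has $p$ as a torsion prime. Let $\alpha_0$ be the negative of its highest root, and let $\sum_{i\ge0}n_i\alpha_i^\vee=0$ be the relation with $n_0=1$. Let $c_i$ be the class of $n_i$ modulo $p$, so that some $c_i$ vanishes.

In both cases $\Pi=\{\alpha_i:c_i\ne0\}$ is a base of a closed subsystem of roots, and
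\begin{equation}\label{cartan}
\sum_ic_i\langle\alpha,\alpha_i^\vee\rangle=0\quad\text{in }\ZZ/p,\qquad\text{for all }\alpha\in\Pi .
\end{equation}
So the Cartan matrix of each connected component of $\Pi$ has a null vector modulo $p$ with no zero coordinate. We claim that each component has type $A_{p-1}$.

Let $p=2$. A connected diagram with at least two nodes has an end node $\alpha$ whose neighbor $\alpha_i$ makes $\langle\alpha,\alpha_i^\vee\rangle$ odd. Then \eqref{cartan} gives $c_i=0$, a contradiction. Let $p$ be odd. The Cartan determinant is divisible by $p$ only for $A_{n-1}$ with $p\mid n$, and for $E_6$ with $p=3$. The null vectors are the multiples of $(1,2,\dots,n-1)$ in the first case, and they vanish at the branch node in the second. Only $A_{p-1}$ remains, which proves the claim.

Let $\iota$ be the simply connected cover of the semisimple subgroup with base $\Pi$. In case (b) we take as first factor the component of $\alpha_0$, whose roots are long. The element $\sum c_i\alpha_i^\vee$ defines a homomorphism $\mu_p\to\SL_p^\ell$. It is central by \eqref{cartan}, and it is nontrivial in each factor. Let $\mu$ be its image. Properties (a) and (b) hold by the choice of the $c_i$.
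\end{proof}

For case (b) we need the Rost invariant $r_{G'}:H^1(L,G')\to H^3(L,\QQ/\ZZ(2))$. It is defined for an absolutely almost simple simply connected group $G'$ over a field $L$ of any characteristic, and it vanishes on the trivial torsor. We use two facts.
\begin{itemize}
\item[(R1)] A homomorphism $G''\to G'$ of such groups pulls $r_{G'}$ back to $n\,r_{G''}$, where $n$ is its Dynkin index. One has $n=1$ if coroots of long roots are sent to coroots of long roots \cite[Part II, \S7 and \S9]{GMS}.
\item[(R2)] If $D$ is a central simple algebra of prime degree, then the Rost invariant has trivial kernel on $H^1(L,\SL_1(D))=L^\times/\Nrd(D^\times)$. This is due to Merkurjev and Suslin \cite{MS}, and to Gille \cite[Th\'eor\`eme 6]{Gi} when the degree equals the characteristic.
\end{itemize}

\begin{prop}\label{wild}
Suppose that $(T_d)$ fails. There are an abelian variety $X$ of dimension $d$ and a $G$-bundle on $X_K$ that is nontrivial over $\Omega$ and that, for every $\rho$ and every polarization, is semistable with Hilbert polynomial $r\cdot P(\OO_X)$.
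\end{prop}

\begin{proof}
Here $p$ is a torsion prime and $d\ge2$, with $d\ge3$ in case (b) of Lemma \ref{roots}. Let $X'$ be a product of two supersingular and $d-2$ ordinary elliptic curves, and let $X'\to X$ be its relative Frobenius isogeny. This is a torsor under $\alpha_p^2\times\mu_p^{d-2}$. Let $f_1,\dots,f_d\in\kappa=k(X)$ represent its class at the generic point. Their $p$-th roots generate the field $k(X')$, of degree $p^d$ over $\kappa$, so they are $p$-independent.

Over $K$, push the first $\alpha_p$-torsor forward along the automorphism $\pi^{-1}$ of $\alpha_p$. We obtain an $\alpha_p^2$-torsor $\mathcal T$ on $X_K$ with generic class $(\pi^{-p}f_1,f_2)$. For $d\ge3$ we also obtain an $(\alpha_p^2\times\mu_p)$-torsor $\mathcal T'$ with generic class $(\pi^{-p}f_1,f_2,f_3)$.

Set $J=\SL_p^\ell/\mu$. By Lemma \ref{roots}, $\iota$ induces a homomorphism $J\to G$. The elements
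\[
(-v,\dots,-v),\qquad(\epsilon_1u,\dots,\epsilon_\ell u)
\]
of $\Lie(\SL_p^\ell)$ have zero $p$-th power, and their commutator $(\epsilon_1,\dots,\epsilon_\ell)$ lies in $\Lie(\mu)$. So their images in $\Lie(J)$ commute. As $\alpha_p^2$ has height one, they define a homomorphism $\alpha_p^2\to J$. Its composite with the first projection $J\to\PGL_p$ is $\psi$. We extend it to $\alpha_p^2\times\mu_p$ by sending $\mu_p$ to the center of the first factor $\SL_p$. Let $E$ and $E'$ be the $J$-torsors induced from $\mathcal T$ and $\mathcal T'$. Under the first projection, $E_\Omega$ gives the division algebra $D$ of Lemma \ref{division}.

In case (a), the boundary of $E_\Omega$ in $H^2(\Omega,\mu)={}_p\mathrm{Br}(\Omega)$ is $\pm[D]$, because the first projection identifies $\mu$ with the center of $\SL_p$. Choose a character of $C$ that is nontrivial on $\iota(\mu)$. It sends the boundary in $H^2(\Omega,C)$ of the induced $G$-torsor to a multiple of $[D]$ by an integer prime to $p$. So this $G$-torsor is nontrivial over $\Omega$.

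In case (b), the homomorphism $J\to G$ factors through $G_1$. Twisting by $E_\Omega$ gives a form $G_1'$ of $G_1$ and a homomorphism $\SL_1(D)\to G_1'$ of Dynkin index $1$. The twisting bijection $H^1(\Omega,G_1')\to H^1(\Omega,G_1)$ sends the trivial class to the class induced by $E$. It sends the image of $f_3\in H^1(\Omega,\mu_p)$ under $\mu_p\to\SL_1(D)\to G_1'$ to the class induced by $E'$. By Lemma \ref{division}, (R1) and (R2), this image has nonzero Rost invariant. So $E$ and $E'$ induce different $G_1$-torsors over $\Omega$, and at least one of them is nontrivial. It remains nontrivial as a $G$-torsor, since $G_1$ is a direct factor of $G^{sc}$ and $H^1(\Omega,C)=0$.

In either case, the vector bundle $A$ of our $G$-bundle is associated with a representation of $\alpha_p^2\times\mu_p$ or of $\alpha_p^2$ over $K$. Such a representation is an iterated extension of characters. So $A$ is an iterated extension of line bundles whose $p$-th tensor powers are trivial. Hence $A$ is Gieseker semistable with Hilbert polynomial $r\cdot P(\OO_X)$. By \eqref{wt}, every filtration has $\wt\le0$.
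\end{proof}

We can now state the main theorem in a form that applies to an individual family and makes no assumption on $p$.

\begin{thm}\label{criterion}
Let $\xi$ be a semistable singular principal $G$-bundle on $X_K$. The following are equivalent.
\begin{itemize}
\item[(1)] After a finite extension of $K$, the bundle $\xi$ extends to a family over $R$ with semistable special fiber.
\item[(2)] After a finite extension of $K$, the generic fiber of $\xi$ contains a $G$-lattice.
\item[(3)] The $G$-torsor of $\xi$ is trivial over $\Omega$.
\end{itemize}
\end{thm}

Lemma \ref{langton} shows that (1) implies (2), and Proposition \ref{good} shows that (2) and (3) are equivalent. The remaining implication is proved in \S5.

Theorem \ref{main} follows. Under $(T_d)$, Proposition \ref{tame} and Theorem \ref{criterion} give semistable reduction. The quasi-projective scheme $M_P(\rho)$ is constructed in \cite{GLSS} as a quotient of a parameter scheme of finite type. So each of its $K$-points comes from a semistable bundle after a finite extension, and $M_P(\rho)$ is proper by the valuative criterion. If $(T_d)$ fails, the bundle of Proposition \ref{wild} has no extension, by Proposition \ref{good} and Lemma \ref{langton}. Projectivity of $M_P(\rho)$ would imply semistable reduction, by a theorem of Seshadri \cite[\S1.2, Remark iv]{GLSS}. So $M_P(\rho)$ is not proper.

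\section{Proof of the main theorem}

Let $\xi$ satisfy condition (2) of Theorem \ref{criterion}. By Lemma \ref{langton} we may assume that it extends to a family over $R$, whose special fiber may be unstable. For large $m$ this family gives an $R$-point of one of the schemes $Z_c$. We improve it in two steps:
\begin{itemize}
\item[(i)] We find a nonconstant homogeneous $\SL(H)$-invariant function $s$ on $\WW$ that does not vanish at $\xi$.
\item[(ii)] Among the extensions of $\xi$ that lie in $Z_c$, we choose one on which $s$ vanishes to the least possible order, and we show that its special fiber is semistable.
\end{itemize}

For (i) we work over $\bar K$. We need a simple form of the Le Potier--Simpson estimate.

\begin{lm}\label{sections}
Let $A$ be a torsion-free sheaf of rank $r$ on $X_{\bar K}$ with Hilbert polynomial $P$. There is $c_0\ge0$ with the following property. For every $c_1$ there are $C$ and $m_0$ such that, for $m\ge m_0$ and every subsheaf $B\subset A$ of rank $l\ge1$,
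\[
h^0(B(m))-\frac lrP(m)\le
\begin{cases}
c_0m^{d-1}&\text{always},\\
-c_1m^{d-1}&\text{if }\deg B<-C.
\end{cases}
\]
\end{lm}

\begin{proof}
Choose a finite linear projection $f:X_{\bar K}\to\mathbb P^d$, and embed $f_*A$ in a sum of copies of some $\OO(a)$. The sheaf $f_*B$ has rank $l'=l\deg f$. Intersecting with the coordinate flag gives a filtration of $f_*B$ with $l'$ nonzero quotients. These have rank one and embed in line bundles $\OO(a_i)$ with $a_i\le a$ and $\sum a_i=\deg f_*B$. Thus
\[
h^0(B(m))\le\sum_{i=1}^{l'}h^0(\mathbb P^d,\OO(m+a_i))\le l'\,h^0(\mathbb P^d,\OO(m+a)).
\]
The last term and $\frac lrP(m)$ have the same leading coefficient, which gives the first bound.

The difference $\deg f_*B-\deg B$ depends only on $l$. So, given $C'$, we can choose $C$ such that $\deg B<-C$ forces $a_i\le-C'$ for some $i$. The first bound then improves by $h^0(\OO(m+a))-h^0(\OO(m-C'))$, which is asymptotic to $(a+C')m^{d-1}/(d-1)!$. Take $C'$ large.
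\end{proof}

\begin{prop}\label{invariant}
Let $(A,\tau)$ be a semistable singular principal $G$-bundle on $X_{\bar K}$. For all large $m$, and any identification $H\otimes\bar K\simeq H^0(A(m))$, the associated point $w\in\WW(\bar K)$ is semistable for $\SL(H)$.
\end{prop}

\begin{proof}
Set $n=P(m)$, with $m$ so large that $A$ is $m$-regular. Take a cocharacter of $\SL(H)$ over $\bar K$, and let $H^{\ge i}\subset H^0(A(m))$ be the subspace of weights $\ge i$. By the Hilbert--Mumford criterion, it suffices to find a vector $f\in S_j(H)\otimes\bar K$ of weight $\ge0$, with $1\le j\le N$, such that $w(f)\ne0$.

Trivialize $\OO(1)$ at the generic point, so that the sections of $A(m)$ span $W$. Order a basis of weight vectors of $H^0(A(m))$ by decreasing weight, and keep those vectors whose image in $W$ is not in the span of the preceding ones. We get a basis $h_1,\dots,h_r$ of $W$, with weights $b_1\ge\dots\ge b_r$. The weight spaces of $S_j(W)$ are spanned by invariants in $h_1,\dots,h_r$, on which $w$ agrees with $\tau$. So it suffices to show that $\omega(b)\ge0$.

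Consider the linear form
\[
h(b)=\sum_{l=1}^rb_l\bigl(h^0(A_l(m))-h^0(A_{l-1}(m))\bigr).
\]
We have $H^{\ge i}\subset H^0(A^i(m))$ for all $i$, and the weights of the cocharacter add up to zero. Summation by parts gives $h(b)\ge0$. Write $b=(x,\dots,x)+b^\circ$ with $b^\circ\in\CC$. Then $h(b)=nx+h(b^\circ)$ and $\omega(b)=x+\omega(b^\circ)$. So it is enough to prove $h(b^\circ)\le n\,\omega(b^\circ)$. By Lemma \ref{fan}, we are reduced to the inequalities
\begin{equation}\label{key}
h(\beta)=\sum_{l<r}(\beta_l-\beta_{l+1})\Bigl(h^0(A_l(m))-\frac lrP(m)\Bigr)\le n\,\omega(\beta),\qquad\beta\in\BB,
\end{equation}
for $m$ large independently of the basis of $W$.

Apply Lemma \ref{sections} with $c_1=c_0\max_{\beta\in\BB}(\beta_1-\beta_r)$. Then $h(\beta)\le c_1m^{d-1}$ for all $\beta\in\BB$. If $\omega(\beta)>0$, the right side of \eqref{key} is at least $P(m)/N$, and \eqref{key} holds for large $m$.

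Suppose $\omega(\beta)=0$, so that $\beta$ defines a $G$-filtration. If $\deg A_l<-C$ for some $l$ with $\beta_l>\beta_{l+1}$, then Lemma \ref{sections} gives $h(\beta)\le0$. Otherwise the subsheaves in the filtration lie in a bounded family, by Grothendieck's lemma. For large $m$ we then have $h(\beta)=\wt(\beta)(m)$, and only finitely many polynomials $\wt(\beta)$ occur. They are $\le0$ by semistability, so again $h(\beta)\le0$ for large $m$.
\end{proof}

Invariants commute with field extension. So there is an $\SL(H)$-invariant polynomial $s$ on $\WW$, defined over $k$ and without constant term, such that $s(w)\ne0$. We may take $s$ homogeneous for the action of the scalar matrices. A scalar $t$ acts on the $j$-th summand of $\WW$ by $t^{-j}$, so
\begin{equation}\label{semi}
s(gw')=\det(g)^{-e}s(w')\qquad(g\in\GL(H),\ w'\in\WW)
\end{equation}
for some $e>0$. This completes step (i).

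Step (ii) rests on the following lemma. It plays the part of Seshadri's theorem on semistable reduction in geometric invariant theory, but it needs no properness.

\begin{lm}\label{minimize}
Let $Y$ be a separated $k$-scheme of finite type with an action of $\GL(H)$, and let $s$ be a function on $Y$ satisfying \eqref{semi}. Let $z\in Y(R)$ with $s(z_K)\ne0$. After a finite extension of $K$, there is $z'\in Y(R)$ with $z'_K\in\GL(H)(K)\cdot z_K$ whose closed point $y$ has the following property. If $\gamma$ is a cocharacter of $\GL(H)$ and $\lim_{t\to0}\gamma(t)y$ exists in $Y$, then $\det\gamma(t)=t^a$ with $a\le0$.
\end{lm}

\begin{proof}
Let $\mathcal Y$ be the normalization of the reduced closure in $Y_R$ of the orbit of $z_K$. It is integral, flat over $R$ and finite over $Y_R$. The smooth group $\GL(H)$ acts on it. Its special fiber is not empty, because the closure contains $z$. Let
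\[
\frac ji=\min_{\mathcal D}\frac{\ord_{\mathcal D}(s)}{\ord_{\mathcal D}(\pi)},\qquad i>0,
\]
where $\mathcal D$ runs over the irreducible components of the special fiber. By normality, $\sigma=s^i/\pi^j$ is a regular function on $\mathcal Y$, and it does not vanish identically on the special fiber. It is semi-invariant with character $\det^{-ei}$. Choose a $k$-point $\tilde y$ of the special fiber with $\sigma(\tilde y)\ne0$, and let $y$ be its image in $Y$.

The preimage of the orbit contains a dense open subset of $\mathcal Y_K$. Choose an integral one-dimensional closed subscheme of $\Spec\OO_{\mathcal Y,\tilde y}$ whose generic point lies in this open subset. It is finite over the complete ring $R$. Normalizing it and extending $K$, we obtain a point $z'\in Y(R)$ with closed point $y$ and with $z'_K\in\GL(H)(K)\cdot z_K$.

Suppose that $\gamma(t)y$ has a limit in $Y$. Since $\mathcal Y\to Y_R$ is finite, $\gamma(t)\tilde y$ has a limit in $\mathcal Y$. So $\sigma(\gamma(t)\tilde y)=t^{-eia}\sigma(\tilde y)$ is regular at $t=0$, and $a\le0$.
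\end{proof}

We now finish the proof of Theorem \ref{criterion}. Let $\xi_0$ be the special fiber of our family over $R$, let $P$ be its Hilbert polynomial, and set $c=\nu(\xi_0)$. Choose $m$ so large that Lemma \ref{destab} holds for $\FF(P,c)$ and Proposition \ref{invariant} holds for $\xi$ over $\bar K$.

The special fiber is $m$-regular. Hence so is the generic fiber, and the sections of the family twisted by $\OO(m)$ form a free $R$-module of rank $P(m)$, compatibly with base change. A basis defines a point $z\in Z(R)$. Its closed point lies in the open subscheme $Z_c$, so $z\in Z_c(R)$. Step (i) gives a function $s$ on $Z_c$ that satisfies \eqref{semi} and does not vanish at $z_K$. Apply Lemma \ref{minimize} with $Y=Z_c$. After a finite extension of $K$, the point $z'$ defines a new extension of $\xi$ over $R$. Its special fiber $\xi'=(A,\tau)$ lies in $\FF(P,c)$ and corresponds to the point $y=(q,w)$.

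Suppose that $\xi'$ is not semistable. By Lemma \ref{destab}, it has a $G$-filtration $F$ with $\gr_F\xi'\in\FF(P,c)$ and $\wt(F)(m)>0$. In particular the sheaves $\gr^iA$ are $m$-regular. So we can choose a grading $H=\bigoplus_iH_i$ such that $q$ identifies $\bigoplus_{j\ge i}H_j$ with $H^0(A^i(m))$, and then $H_i$ maps isomorphically to $H^0(\gr^iA(m))$. Let $\gamma(t)$ act on $H_i$ by $t^i$.

As $h$ runs over bases of the $H_i$, the sections $t^{-i}q(h)$ form a basis of the $k[t]$-module of sections of the Rees sheaf of $F$, twisted by $\OO(m)$. The Rees family with this basis defines a morphism $\Aone\to Z_c$, which for $t\ne0$ is $t\mapsto\gamma(t)y$. So $\lim_{t\to0}\gamma(t)y$ exists in $Z_c$. But $\det\gamma(t)=t^a$ with
\[
a=\sum_ii\dim H_i=\sum_ii\,P(\gr^iA)(m)=\wt(F)(m)>0,
\]
contrary to Lemma \ref{minimize}. Therefore $\xi'$ is semistable. This proves Theorem \ref{criterion}, and with it Theorem \ref{main}. \qed

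\end{document}
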